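# Ground-State Wave Function of a Trapped Bose-Condensed Gas to Exponential Accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the Thomas-Fermi approximation and its kinetic-energy corrections describe the Gross-Pitaevskii ground state in an arbitrary three-dimensional harmonic trap. We prove that all the corrections have one sign, and that the $k$th has relative size $(2k)!/S^{2k}$, up to a power of $k$, where $S/\sqrt2$ is the number of coherence lengths between the point of observation and the surface of the cloud. The series therefore diverges everywhere. Stopped near its smallest term, however, it gives the wave function with relative error at most $e^{-S}$ times a power of $S$, uniformly in particle number, trap frequencies and position. No local approximation can improve this exponent, which we obtain explicitly.

---

Soon after rubidium atoms were first condensed in a magnetic trap [1], Baym and Pethick [2] pointed out that the kinetic energy of a large cloud may be neglected, so that its density is an inverted parabola. The first corrections to this Thomas-Fermi profile, and the thin layer at its surface, were worked out in Refs. [3–5]. Rigorous error estimates followed for two-dimensional traps [6,7], and Gallo and Pelinovsky [8] justified an expansion to any fixed order in isotropic traps. All these results have errors that fall as a power of the particle number $N$. Recently Kanada and Misumi [9] analyzed the divergence of the expansion, and its exponentially small corrections, in a one-dimensional linear trap, where the problem reduces exactly to a Painlevé equation. In this paper we treat every three-dimensional harmonic trap. We prove upper and lower bounds on all terms of the expansion, show that it yields the interior wave function with exponentially small error, and show that the exponent is the best possible.

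We consider atoms of mass $m$ and scattering length $a>0$ in the potential $V=\frac12m\sum_i\omega_i^2x_i^2$, and denote the largest frequency by $\omega$. The ground-state order parameter $\psi$ is smooth and positive [10], and obeys

$$\Big[-\frac{\hbar^2}{2m}\nabla^2+V+\frac{4\pi\hbar^2a}{m}\psi^2\Big]\psi=\mu\psi ,\tag{1}$$

where $\mu$ is the exact chemical potential. With $u=(8\pi a)^{1/2}\psi$, $M=2m\mu/\hbar^2$ and $\alpha_i=m\omega_i/\hbar$, this becomes

$$\nabla^2u=(u^2-W)u,\qquad W=M-\sum_i\alpha_i^2x_i^2 .\tag{2}$$

The cloud is the ellipsoid $\Omega$ in which $W>0$. There the Thomas-Fermi solution is $u=\sqrt W$, and the local coherence length of Ref. [2] is $\xi=W^{-1/2}$. Let $d(x,y)$ be the infimum of $\int\sqrt{2W}\,|dx|$ over paths in $\Omega$ joining $x$ to $y$, and let

$$S(x)=\inf\int\sqrt{2W}\,|dx|=\sqrt2\,\inf\int\frac{|dx|}{\xi},\tag{3}$$

the infimum now being over paths from $x$ to the surface.

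To generate the corrections we multiply $\nabla^2$ in (2) by a formal parameter $\epsilon$ and write $u=\sqrt W-\sum_{k\ge1}\epsilon^kv_k$. With $v_0=-\sqrt W$, this gives

$$2Wv_k=\nabla^2v_{k-1}+3\sqrt W\sum_{i+j=k}v_iv_j-\sum_{i+j+l=k}v_iv_jv_l ,\tag{4}$$

where $i,j,l\ge1$. Each $v_k$ is found by differentiation and algebra alone. We set $\epsilon=1$ and denote the partial sums by $U_K=\sqrt W-\sum_{k=1}^Kv_k$.

A rough argument shows what to expect. A small disturbance of the profile obeys $\nabla^2\delta u\approx2W\delta u$, so the influence of the surface, which the local series cannot describe, should reach the point $x$ reduced by $e^{-S}$. Each step of (4) also applies two more derivatives to a function singular at the surface, which suggests that $v_k/\sqrt W$ is of order

$$T_k\equiv(2k)!/S^{2k}.$$

The smallest of these terms occurs at $2k\approx S$, and is again about $e^{-S}$. Such a link between divergent series and classical actions is familiar [11], and exponentially small remainders are known for linear boundary-layer problems with analytic data [12]. The argument is not a proof, since it ignores cancellations, complex singularities, the focusing of paths and the nonlinear terms.

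The precise results are as follows. Throughout, $C$, $c$ and $p$ are positive numerical constants, independent of $N$, $a$, the $\omega_i$, the position and the order; their values may change from line to line. First, for every $k\ge1$ and every point of $\Omega$,

$$c\,k^{-7}\,T_k\;\le\;\frac{v_k}{\sqrt W}\;\le\;C\,k^{p}\,T_k .\tag{5}$$

Second, wherever $S\ge1$,

$$|u-U_K|\le C\,S^{p}e^{-S}\sqrt W\qquad\text{for }K=\lfloor S/2\rfloor .\tag{6}$$

Third, once $S$ exceeds a numerical constant, the partial sums bracket the true solution:

$$U_K>u\ \text{ if }\ 2K\le S-C\sqrt{S\ln S},\qquad U_K<u\ \text{ if }\ 2K\ge S+C\sqrt{S\ln S}.\tag{7}$$

Fourth, with $\alpha=\max_i\alpha_i$ and $\tau_0=\pi/4\alpha$, the exponent is

$$S(x)=\sqrt2\sup_{0<\tau<\tau_0}R(\tau,x),\qquad R=M\tau-\frac12\sum_i\alpha_ix_i^2\tan2\alpha_i\tau .\tag{8}$$

We prove these statements in turn, and show at the end that no approximation using only $\mu$ and the potential near $x$ can improve the exponent in (6).

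We begin with the geometry of the cloud. Let $\ell(x)$ be the ordinary distance from $x$ to the surface. For $|h|\le\ell$ we have $W(x\pm h)=W\pm\nabla W\cdot h-\sum_i\alpha_i^2h_i^2\ge0$, and $W$ vanishes somewhere on the sphere $|h|=\ell$. Together with the concavity of $W$, this gives

$$\max(|\nabla W|\ell,\ \alpha^2\ell^2)\le W\le|\nabla W|\ell+\alpha^2\ell^2,\qquad 1-\frac{|h|}{\ell}\le\frac{W(x+h)}{W(x)}\le2 .\tag{9}$$

Integrating the last two bounds along paths, we find

$$\tfrac{2\sqrt2}{3}\sqrt W\,\ell\le S\le2\sqrt W\,\ell .\tag{10}$$

Thus $W$, $\ell$ and $S$ vary only by bounded factors on the ball of radius $\ell/2$ about any point. Furthermore,

$$\frac{v_1}{\sqrt W}=\frac{|\nabla W|^2}{8W^3}+\frac{\sum_i\alpha_i^2}{2W^2}\quad\text{lies between}\quad\frac c{S^2}\ \text{ and }\ \frac C{S^2}.\tag{11}$$

Being a distance function, $S$ is locally Lipschitz, with $|\nabla S|^2=2W$ almost everywhere. It is not smooth, but as a distribution it satisfies

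$$\nabla^2S\le CW/S .\tag{12}$$

This is the usual semiconcavity of distances. To verify it, take a nearly optimal path from $x$, with ordinary arc length $r$, and displace its initial part $r\le\ell/4$ by $(1-4r/\ell)h$, where $|h|\le\ell/8$. By (9), the integral (3) along the displaced path has second derivatives in $h$ bounded by $C\sqrt W/\ell$. Hence $S(x+h)+S(x-h)-2S(x)\le C|h|^2\sqrt W/\ell$, and (12) follows from (10).

We also need a first estimate of the true solution,

$$|u^2/W-1|\le C/S^2\quad\text{in }\Omega .\tag{13}$$

Fix $x$, put $\ell=\ell(x)$, and let $\beta(y)=1-4|y-x|^2/\ell^2$ on the ball where this is positive. For $g=\sqrt W/\beta$, the ratio $u/g$ has an interior maximum, at which

$$u^2-W=\nabla^2u/u\le\nabla^2g/g\le C/(\ell\beta)^2 .$$

There $(u/g)^2\le1+C/S^2$, and since $\beta(x)=1$, the upper bound in (13) follows. For $g=\sqrt W\beta^2$, the ratio has an interior minimum, at which

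$$u^2-W\ge\nabla^2g/g\ge\ell^{-2}\big[32(1-\beta)/\beta^2-C/\beta\big]\ge-C/\ell^2 .$$

There $(u/g)^2\ge u^2/W\ge1-C/S^2$, which gives the lower bound.

The essential property of the harmonic trap is that the corrections involve no cancellations. The $v_k$ are even in each coordinate, so it suffices to consider a point $x\in\Omega$ with all $x_i\ge0$. Write $f\succeq g$ if all Taylor coefficients of $f-g$ at $x$ are nonnegative. The property $f\succeq0$ is preserved by sums, products and derivatives. Since $W(x)-W(x+h)$ is a polynomial in $h$ with nonnegative coefficients, every negative power of $W$ is $\succeq0$. So too is

$$\nabla^2v_0=\tfrac14|\nabla W|^2W^{-3/2}+\textstyle\sum_i\alpha_i^2\,W^{-1/2}.$$

With $v=\sum_{k\ge1}\epsilon^kv_k$, Eq. (4) can be rearranged as

$$v=\frac{1}{2W}\Big(\sum_{k\ge1}\epsilon^k\nabla^2v_{k-1}\Big)\Big(1-\frac v{\sqrt W}\Big)^{-1}\Big(1-\frac v{2\sqrt W}\Big)^{-1}.$$

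The last two factors expand with positive coefficients, so by induction

$$v_k\succeq(2W)^{-1}\nabla^2v_{k-1}\succeq0\qquad(k\ge1).\tag{14}$$

In particular, each $v_k$ with $k\ge1$ is nonnegative and convex in each coordinate throughout $\Omega$. Dropping the cubic terms in (4), we also have

$$\nabla^2v_{k-1}\le2Wv_k\le\nabla^2v_{k-1}+3\sqrt W\sum_{i+j=k}v_iv_j .\tag{15}$$

To prove the upper bound in (5) we work with local averages of $f_k=S^{2k}v_k/\sqrt W$. Fix a smooth function $0\le\chi\le1$, equal to one on the ball of radius $1/4$ and supported inside that of radius $1/2$. Define

$$\chi_x(y)=\chi\Big(\frac{y-x}{\ell(x)}\Big),\qquad A_k=\sup_{x\in\Omega}\ \ell(x)^{-3}\int\chi_xf_k\,d^3y .$$

The ball of radius $\ell(x)/2$ about $x$ can be covered by a bounded number of balls of radius $\ell(y)/4$ centered on its own points $y$. The mean of $f_k$ over it is therefore at most $CA_k$. Moreover $v_k$ is subharmonic, and by (9) and (10) $S^{2k}$ varies by a bounded factor on the ball of radius $\ell/4k$. The mean-value inequality on that ball gives

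$$f_k\le Ck^3A_k\quad\text{everywhere.}\tag{16}$$

Now let $k\ge2$. We multiply the second inequality in (15) by $S^{2k}\chi_x/2W^{3/2}$, integrate, and transfer the Laplacian to this weight. Equations (9), (10) and (12) show that

$$\nabla^2\Big(\frac{S^{2k}\chi_x}{2W^{3/2}}\Big)\le\big[2k(2k-1)\chi_x+Ck\big]\frac{S^{2k-2}}{\sqrt W}$$

on the ball of radius $\ell(x)/2$, outside which the left side vanishes. The first term arises from $|\nabla S|^2=2W$; every other term carries at most one factor of $k$. Applying (16) to the factor of lower order in each product $f_if_j$, we obtain

$$A_k\le(4k^2+Ck)A_{k-1}+C\sum_{1\le i\le k/2}i^3A_iA_{k-i},\qquad A_1\le C.\tag{17}$$

To solve this recursion, take a large integer $L$, and put $b_k=\prod_{j=1}^k4(j+L)^2$ and $B_k=k^5A_k/b_k$. For $1\le i<k$ we have

$$\frac{b_ib_{k-i}}{b_k}\le\Big(\frac{1+L}{k+L}\Big)^2\le\frac{2L}{k+L}.$$

For $L$ large enough, also $(4k^2+Ck)\,k^5/(k-1)^5\le4k(k+L)$. Thus (17) becomes

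$$B_k\le\frac k{k+L}B_{k-1}+\frac{CL}{k+L}\sum_{1\le i\le k/2}\frac{B_iB_{k-i}}{i^2},\qquad B_1\le\frac C{L^2},$$

with $C$ independent of $L$. If $L$ is a sufficiently large numerical constant, induction gives $B_k\le1/L$ for all $k$. Since $b_k\le(2k+1)!\,(k+1)^{2L}$, Eq. (16) yields the upper bound in (5).

For the lower bound we keep only the linear part of the recursion. Because $Wv_1=\frac12\nabla^2v_0\succeq0$, we have $v_1\succeq W(x)v_1(x)\,W^{-1}$. Iteration of (14) then gives, at $x$,

$$v_{k+1}\ge2^{-k}\,Wv_1\,(W^{-1}\nabla^2)^kW^{-1}.\tag{18}$$

The right side has an explicit generating function, which is suggested by Mehler's propagator for the oscillator. Let $R$ be as in (8), let $J(\tau)=\prod_i(\cos2\alpha_i\tau)^{-1/2}$, and denote $\tau$-derivatives by primes. Then

$$R'=W-|\nabla R|^2=W-\sum_i\alpha_i^2x_i^2\tan^22\alpha_i\tau,\qquad\nabla^2R=-J'/J,\tag{19}$$

and hence $R''=-2\nabla R\cdot\nabla R'$. Define $\tau(t,x)$ for small $t$ by $R(\tau,x)=t$, and let $F(t,x)=\int_0^{\tau(t,x)}J(\tau)\,d\tau$. We have $\partial_tF=J/R'$ and $\nabla F=-J\nabla R/R'$, and a second differentiation gives

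$$\nabla^2F=\frac{J'}{R'}+\frac{2J\,\nabla R\cdot\nabla R'}{R'^2}+\frac{|\nabla R|^2}{R'}\Big(\frac J{R'}\Big)'=\frac W{R'}\Big(\frac J{R'}\Big)'=W\,\partial_t^2F .$$

Since $F$ is odd in $t$, and $\partial_tF=1/W$ at $t=0$,

$$F=\sum_{k\ge0}\frac{t^{2k+1}}{(2k+1)!}\,(W^{-1}\nabla^2)^kW^{-1}.\tag{20}$$

We now fix $x$. The Taylor coefficients of $\tau(t)$ are nonnegative, because those of the tangent are. By the product formula for the cosine, the coefficients of $J$ are at least those of $(1-\tau^2/\tau_0^2)^{-1/2}$. The coefficients of $F$ are therefore at least those of

$$G(t)=\tau_0\arcsin\frac{\tau(t)}{\tau_0}=\sum_{k\ge0}g_kt^{2k+1},\qquad g_0=\frac1W,\quad g_k>0 .$$

These coefficients satisfy $g_k^2\le g_{k-1}g_{k+1}$, by an argument of a kind used for free convolutions [13]. Near $t=0$, $\tau(t)$ is the uniform limit of the contracting iteration

$$\tau\ \longmapsto\ M^{-1}\Big(t+\frac12\sum_i\alpha_ix_i^2\tan2\alpha_i\tau\Big),$$

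started from $t/M$. The tangent and the arcsine both map the upper half-plane into itself. The approximation to $G$ formed from each iterate therefore does so too, and it is odd and real-analytic near zero. By Nevanlinna's representation [14], any such function has the form $bt+\int t\,(y^2-t^2)^{-1}d\nu(y)$, where $b\ge0$ and $\nu$ is a positive measure supported away from zero. Its coefficients obey the stated inequality by the Schwarz inequality, and the inequality survives the limit.

Let $P=\sup_{0<\tau<\tau_0}R$. By (19), $R'$ is concave and nonincreasing. It is positive on a maximal interval $0\le\tau<\tau_*\le\tau_0$, which $R$ maps onto $0\le t<P$, and so $G$ is analytic along this segment. A series with nonnegative coefficients is singular at the positive end of its interval of convergence (Pringsheim's theorem), so the radius of convergence of $G$ is at least $P$. The nondecreasing ratios $g_{k+1}/g_k$ consequently never exceed $P^{-2}$, and

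$$\gamma_k\equiv Wg_kP^{2k}\ \text{ is nonincreasing, with }\gamma_0=1 .$$

To see that $\gamma_k$ falls no faster than a power, we bound the growth of $dG/dt$ near $P$. For $\tau<\tau_*$,

$$R'\,(1-\tau^2/\tau_0^2)\le2\pi W(1-\tau/\tau_*).\tag{21}$$

If $\tau_*=\tau_0$, this follows from $R'\le W$. Otherwise $W=\sum_i\alpha_i^2x_i^2\tan^22\alpha_i\tau_*$, and (21) follows from (19) and

$$1-\frac{\tan2\alpha_i\tau}{\tan2\alpha_i\tau_*}=\frac{\sin2\alpha_i(\tau_*-\tau)}{\cos2\alpha_i\tau\,\sin2\alpha_i\tau_*}\le\frac\pi2\,\frac{1-\tau/\tau_*}{1-\tau/\tau_0}.$$

Concavity of $R'$ gives $P-R\ge\frac12R'(\tau_*-\tau)$, and also $P\le W\tau_*$. With $\theta=t/P$, Eq. (21) then implies $R'^2(1-\tau^2/\tau_0^2)\le4\pi W^2(1-\theta)$. Hence, for $k\ge1$,

$$\frac1{\sqrt{4\pi(1-\theta)}}\le W\frac{dG}{dt}=\sum_{j\ge0}(2j+1)\gamma_j\theta^{2j}\le k^2+\frac{\gamma_k}{(1-\theta)^2}.$$

The choice $1-\theta=1/16\pi k^4$ gives $\gamma_k\ge ck^{-6}$. From (11), (18) and (20) we conclude that

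$$\frac{v_{k+1}}{\sqrt W}\ge\frac{c\,(2k+1)!}{k^6S^2(\sqrt2P)^{2k}}.\tag{22}$$

It remains to compare $P$ with $S$. Follow any path from $x$ to the surface, with arc length $r$, and let $\tau$ decrease from any value in $(0,\tau_0)$ at the rate $d\tau/dr=-1/(2\sqrt W)$. By (19),

$$\frac{dR}{dr}\ge\frac{(|\nabla R|-\sqrt W)^2}{2\sqrt W}-\sqrt W\ge-\sqrt W .$$

We stop when either $\tau$ or $W$ vanishes, and in both cases $R\le W\tau=0$ there. The initial value of $R$ is thus at most $\int\sqrt W\,dr$, so that $\sqrt2P\le S$. Together with (22) and (11), this proves the lower bound in (5). Conversely, (22) is compatible with the upper bound in (5) as $k\to\infty$ only if $\sqrt2P\ge S$. This proves (8).

We turn now to the error (6). Let $n(z)=(z^2-W)z$. By (4), the amount by which $U_K$ fails to solve (2) is

$$r_K\equiv\nabla^2U_K-n(U_K)=-\nabla^2v_K-3\sqrt W\,{\sum}'v_iv_j+{\sum}'v_iv_jv_l ,$$

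where the primed sums run over indices between $1$ and $K$ whose total exceeds $K$. Suppose that $2\le2K\le S$. Then $T_k$ is nonincreasing for $k\le K$, and $T_iT_j\le T_{i+j}$. Lowering indices until their total is $K$, we see that each product of $T$'s arising in these sums is at most $T_K$. Equation (15) bounds $\nabla^2v_K$ by $2Wv_{K+1}$, and $T_{K+1}\le3T_K$. Convexity in each coordinate bounds $|\nabla v_K|$ by $CK/\ell$ times the maximum of $v_K$ within a distance $\ell/4K$. Thus (5) gives

$$|r_K|+|\nabla^2v_K|+\sqrt W|\nabla v_K|+Wv_K\le CK^CW^{3/2}\,T_K,\qquad T_K\le C\sqrt K\,e^{-2K}.\tag{23}$$

Since $T_k\le S^{-2}(2k)!/(2k)^{2k-2}$ for $k\le K$, it also gives

$$0\le\sqrt W-U_K\le C\sqrt W/S^2.\tag{24}$$

Fix a point $x_0$, let $s=S(x_0)$, and let $s_1$ be a large numerical constant. For $1\le s\le s_1+4$, Eq. (6) follows from (5) and (13), so we assume $s>s_1+4$. We choose the unit of length so that $W(x_0)=1$, and write $X\lesssim Y$ for $X\le Cs^CY$. Define

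$$\sigma(y)=s-d(x_0,y)\le S(y),\qquad D=\{y\in\Omega:\sigma(y)>s_1\}.$$

Then $|\nabla\sigma|^2\le2W$. Every point of $D$ is reached from $x_0$ by a path whose length $\rho=\int\sqrt{2W}|dx|$ is less than $s-s_1$. Along it, (9) and (10) give $|d\ln W/d\rho|\le\sqrt2/(s-\rho)$. Hence $s^{-2}\le W\le s^2$ in $D$, and $D$ lies within a distance $s^2$ of $x_0$. In particular its volume is $\lesssim1$.

Since the best order of truncation depends on position, we use the approximate solution

$$U=\sqrt W-\sum_{k\ge1}\zeta_kv_k ,$$

where $\zeta_k$ rises linearly in $\sigma$ from $0$ at $\sigma=2k$ to $1$ at $\sigma=2k+2$, and is constant outside this range. In the shell $2K\le\sigma\le2K+2$ we have $U=U_K+(1-\zeta_K)v_K$. In the weak sense in $D$, $\nabla^2U-n(U)=\phi+\nabla\cdot\Phi$, where in that shell

$$\phi=r_K+(1-\zeta_K)\nabla^2v_K+n(U_K)-n(U)-\nabla\zeta_K\cdot\nabla v_K,\qquad\Phi=-v_K\nabla\zeta_K .$$

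By (23) and (24), $|\phi|+|\Phi|\lesssim e^{-\sigma}$. The difference $z=u-U$ obeys

$$-\nabla^2z+qz=\phi+\nabla\cdot\Phi,\qquad q=u^2+uU+U^2-W\ge2W(1-C/\sigma^2),\tag{25}$$

where we have used (13) and (24).

We estimate $z$ by Agmon's method of exponential weights [15]. Let $w=\eta\,e^\sigma/\sigma$, where $\eta$ rises linearly from $0$ at $\sigma=s_1$ to $1$ at $\sigma=s_1+1$, and equals $1$ beyond. Multiplying (25) by $w^2z$ and integrating over $D$, we find

$$\int\Big[|\nabla(wz)|^2+(qw^2-|\nabla w|^2)z^2\Big]=\int\Big[\phi\,w^2z-\Phi\cdot\big(w\nabla(wz)+wz\nabla w\big)\Big].$$

For $\sigma\ge s_1+1$ we have $|\nabla w|^2\le2W(1-1/\sigma)w^2$. If $s_1$ is large enough, it follows that $qw^2-|\nabla w|^2\ge Ww^2/\sigma\ge s^{-3}w^2$ there. In the remaining shell $q\ge W$, while $w$, $|\nabla w|$ and $|z|$ are all $\lesssim1$. Since $w|\phi|+w|\Phi|\lesssim1$, the $L^2(D)$ norms satisfy

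$$\|\nabla(wz)\|^2+s^{-3}\|wz\|^2\lesssim1+\|wz\|+\|\nabla(wz)\| ,$$

and therefore $\|wz\|\lesssim1$.

Now take $K=\lfloor s/2\rfloor$, and consider the ball of radius $1/2$ about $x_0$. There $W\le2$ and $s-1\le\sigma\le s$, so (23) shows that $|U-U_{K-1}|+|r_{K-1}|\lesssim e^{-s}$. Thus $z_1=u-U_{K-1}$ has $L^2$ norm $\lesssim e^{-s}$ on the ball, and obeys $-\nabla^2z_1+q_1z_1=r_{K-1}$ with $|q_1|\le C$. The interior $H^2$ estimate for the Laplacian and Sobolev's inequality [16] give $|z_1(x_0)|\lesssim e^{-s}$. Since also $v_K(x_0)\lesssim e^{-s}$, Eq. (6) is proved.

The bracketing (7) is a consequence of (5) and (6). For $k\le S$, the inequality $(2k)!\ge(2k/e)^{2k}$ gives

$$T_k\ge\exp\big[-S+(2k-S)^2/4S\big].$$

For large $S$, choose $k_-<S/2<k_+$ with $|2k_\pm-S|$ within $2$ of a sufficiently large fixed multiple of $\sqrt{S\ln S}$. Then both $v_{k_\pm}$ exceed the right side of (6). Since $U_K$ decreases with $K$, we have $U_K>u$ for $K<k_-$, and $U_K<u$ for $K\ge k_+$.

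No other truncation does systematically better than (6). Using $j!/S^j\ge e^{-S}$ with $j=2k-7$ (or $j=2k$ if $k\le3$), we see from (5) that $v_k\ge cS^{-7}e^{-S}\sqrt W$ for all $k\ge1$ and $S\ge1$. At a given point, at most one partial sum can therefore come within half this amount of $u$.

At the center of the trap the results take a simple form. With $\delta_i=\hbar\omega_i/2\mu$, Eqs. (4) and (8) give

$$\frac{u(0)}{\sqrt M}\sim1-\frac12\sum_i\delta_i^2-\frac18\Big[4\sum_i\delta_i^4+9\Big(\sum_i\delta_i^2\Big)^2\Big]-\cdots,\qquad S(0)=\frac{\pi\mu}{\sqrt2\,\hbar\omega}.\tag{26}$$

The attainable accuracy is set by the stiffest direction of the trap alone. For an axially symmetric trap with $\lambda=\omega_z/\omega_\perp\ge1$, the estimate of $\mu$ in Ref. [2] gives

$$S(0)\approx\frac{\pi}{\sqrt8\,\lambda}\Big(\frac{15\lambda Na}{a_\perp}\Big)^{2/5},\qquad a_\perp=(\hbar/m\omega_\perp)^{1/2}.$$

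The error thus falls exponentially in $N^{2/5}$. For the parameters used there ($N=2000$, $\lambda=\sqrt8$, $a=100$ Bohr radii, $a_\perp=1.25\times10^{-4}$ cm), one has $S(0)\approx4.1$. The prescription (6) then retains just the two corrections shown in (26), which are about $4.5\%$ and $1.2\%$. For $N=10^6$ in the same trap, $S(0)\approx50$, and it retains about 25. These figures indicate scales only, since we have not evaluated $C$ and $p$.

Finally, we show that the limit $e^{-S}$ applies to any local approximation. Erect a hard wall on the surface $S=s_1$, a fixed number of coherence lengths inside the edge of the cloud, keeping $\mu$ and the enclosed potential unchanged. Let $\tilde u\ge0$ be the new ground state, which minimizes $E-\mu N$ and solves (2) within the wall. We claim that

$$u-\tilde u\ge\tfrac12S^{-p}e^{-S}\sqrt W\qquad\text{wherever }S>s_1 .\tag{27}$$

First, $\tilde u\le u$. Following Brezis and Oswald [17], we test the equations for $\tilde u$ and $u$ against $(\tilde u^2-u^2)_+/\tilde u$ and $(\tilde u^2-u^2)_+/u$, and subtract. This gives

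$$\int_{\tilde u>u}\Big[(u^2+\tilde u^2)\,|\nabla\ln(\tilde u/u)|^2+(\tilde u^2-u^2)^2\Big]=0 .$$

Hence $z=u-\tilde u$ is nonnegative, and by (13)

$$\nabla^2z\le(3u^2-W)z\le2W(1+C/S^2)\,z .$$

Denote the right side of (27) by $z_0$. From (9), (10), (12) and $|\nabla S|^2=2W$, we find in the sense of distributions

$$\nabla^2z_0\ge2W\Big(1+\frac pS\Big)\Big(1+\frac{p-C}S\Big)z_0 ,$$

with $C$ independent of $p$. For large $p$ this is at least $2W(1+C/S^2)z_0$. On the wall, $z=u>\frac12\sqrt W>z_0$, and the maximum principle gives (27). Any formula that uses only $a$, $\mu$ and the potential near $x$ gives the same answer with and without the wall. For at least one of the two traps it must therefore be wrong by half the right side of (27).

To summarize, the Thomas-Fermi wave function is the first term of a divergent series whose growth, and whose best accuracy, are both fixed by the number of coherence lengths to the surface. Truncation near the smallest term replaces the known power-law errors by an exponentially small one, with the sharp exponent, in any harmonic trap. The results concern the Gross-Pitaevskii equation, and do not include quantum depletion. They are expressed through the exact chemical potential and carry no information in the surface layer, where $S$ is of order one or less. Reaching comparable accuracy for $\mu(N)$, the energy or the momentum distribution would require a corresponding treatment of that layer.

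---

[1] M. H. Anderson, J. R. Ensher, M. R. Matthews, C. E. Wieman, and E. A. Cornell, Science **269**, 198 (1995).

[2] G. Baym and C. J. Pethick, Phys. Rev. Lett. **76**, 6 (1996).

[3] F. Dalfovo, L. Pitaevskii, and S. Stringari, Phys. Rev. A **54**, 4213 (1996).

[4] E. Lundh, C. J. Pethick, and H. Smith, Phys. Rev. A **55**, 2126 (1997).

[5] A. L. Fetter and D. L. Feder, Phys. Rev. A **58**, 3185 (1998).

[6] R. Ignat and V. Millot, J. Funct. Anal. **233**, 260 (2006).

[7] G. Karali and C. Sourdis, Arch. Ration. Mech. Anal. **217**, 439 (2015).

[8] C. Gallo and D. Pelinovsky, Asymptot. Anal. **73**, 53 (2011); for the energy, see C. Gallo, arXiv:1205.2975.

[9] K. Kanada and T. Misumi, arXiv:2612.40466, and references therein on the large-order behavior of the Painlevé series.

[10] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

[11] R. B. Dingle, *Asymptotic Expansions: Their Derivation and Interpretation* (Academic, 1973); R. Balian and C. Bloch, Ann. Phys. (N.Y.) **85**, 514 (1974).

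[12] J. M. Melenk and C. Schwab, SIAM J. Math. Anal. **30**, 379 (1999).

[13] P. Biane, Indiana Univ. Math. J. **46**, 705 (1997).

[14] W. F. Donoghue, *Monotone Matrix Functions and Analytic Continuation* (Springer, 1974).

[15] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[16] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed. (Springer, 1983).

[17] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).
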